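\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\title{Nearly Tight Competitive Ratios for Truthful Auctions with Online Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
Copies of a perishable item arrive one at a time, and the seller does not know
how many will come. Chakraborty and Devanur asked whether a truthful auction can
earn a reasonably large constant fraction of the optimal single-price revenue.
We show that the answer is yes for unit demand and no for multiple demand.
For unit demand we give a simple auction, truthful in expectation, with ratio
$1/(2\sqrt e)>0.303$, and we prove that no truthful auction beats $1/3$.
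Known supply allows a ratio of about $0.41$, so online supply is strictly harder.
We also give a universally truthful auction with ratio $1/6$.
For bidders with decreasing marginal values, no universally truthful auction has
a constant ratio, even if no bidder can supply more than a fixed fraction $\eta$
of the optimal revenue. With at most $N$ copies and small fixed $\eta$, the best
ratio is $(\log N)^{-\Theta(\eta)}$, up to constant factors.
\end{abstract}

\section{Introduction}
We determine the best competitive ratio of a truthful unit-demand auction with
online supply to within a factor of $1.1$, and separate it from the best ratio
with known supply. For multiple demand we determine how small the bidders must be
for a universally truthful auction to have a constant ratio. These results
address the open problem of Chakraborty and Devanur \cite{CD}, who asked for a
reasonably large constant in these two settings, or a proof that none exists.

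\begin{definition}{\bf Online Multi-unit Auction Problem.}
Any finite number of bidders submit bids at the start. Copies of an item then
arrive one at a time, and each is at once given to a bidder or discarded. The
number $M$ of copies is fixed in advance, but the auction learns it only when the
supply stops. Payments are then computed. They are nonnegative and never exceed
the reported value of what the bidder received.

With {\em unit demand} each bidder bids for one copy. With {\em multiple demand}
each bidder submits a finite nonincreasing list of marginal values, and each
entry counts as a bid.
\end{definition}

\begin{definition}{\bf Truthfulness.}
An auction is {\em truthful in expectation} if, for every $M$ and all bids of the
others, a bidder maximizes her expected value minus payment by reporting her true
values. It is {\em universally truthful} if this holds for every outcome of the
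auction's coins.
\end{definition}

\begin{definition}{\bf Competitive Ratio.}
Let $b_{(1)}\ge b_{(2)}\ge\cdots$ be the bids, padded with zeros. For unit demand,
let $M\geq2$ and $\OPT=\max_{2\le k\le M}k\,b_{(k)}$. For multiple demand, let
$\OPT=\max_{1\le k\le M}k\,b_{(k)}$, and say that the {\em bidder dominance} is at
most $\eta$ if $pD_i(p)\le\eta\,\OPT$ for every bidder $i$ and price $p$. Here
$D_i(p)$ is the number of bids of $i$ that are at least $p$.
An auction has {\em competitive ratio} $\alpha$ if its expected revenue is at
least $\alpha\,\OPT$ on every instance under consideration.
\end{definition}

Some restriction on the benchmark is necessary, because no truthful auction can
compete with the value of a lone high bidder. Requiring two winners is the
standard one for unit demand \cite{GHKSW}. Bidder dominance is the one used for
multiple demand in \cite{CD}.

\begin{theorem}\label{thm:main}
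For unit demand there is an auction that is truthful in expectation and has
competitive ratio $1/(2\sqrt e)>0.303$.
\end{theorem}

\begin{theorem}\label{thm:third}
For unit demand, no auction that is truthful in expectation has competitive ratio
greater than $1/3$.
\end{theorem}

\begin{theorem}\label{thm:universal}
For unit demand there is a universally truthful auction with competitive ratio
$1/6$.
\end{theorem}

\begin{theorem}\label{thm:multi}
Consider universally truthful auctions for multiple demand.
\begin{enumerate}
\item[(a)] Let $m\ge2$ and $L\ge1$ be integers. On instances with $M=m2^L$ copies
and bidder dominance at most $1/m$, every such auction has competitive ratio at
most $18\,L^{-1/m}$.
\item[(b)] For every $N$ there is such an auction that, for every $\eta\le1/16$,
has competitive ratio $\frac1{512}(\log_2N+4)^{-16\eta}$ on instances with
$M\le N$ and bidder dominance at most $\eta$.
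\end{enumerate}
\end{theorem}

Thus, as $N$ grows, a constant ratio for multiple demand is possible exactly when
$\eta=O(1/\log\log N)$. The auction of \cite{CD} assumes that the bids come from
a finite set $Q$ and that $1/\eta=\Omega(\log|Q|)$. The instances in part (a) use
only $L$ prices, so a condition of this form cannot be avoided.

The constant $1/3$ has a short explanation. Consider a bidder who sees one very
high bid and a crowd of low ones. She might be a second high bidder, so an
auction with ratio $\alpha$ must offer her a high price with probability about
$2\alpha$. She might instead belong to the crowd. Then she must be offered the low
price with probability about $\alpha$, unless the lone high bidder can be made to
pay in place of the crowd. With known supply he can, through an offer far above
all the bids that he sees. With online supply the benchmark keeps growing, so
such offers are needed at higher and higher prices. But the price facing a bidder
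can only fall as copies arrive. This closes the escape and leaves $3\alpha\le1$.

The difficulty in designing an auction is that the revenue curve $k\,b_{(k)}$ has
peaks and valleys. On reaching a new peak we want to serve all the bidders of the
preceding valley, but the earlier copies are gone. Our auction admits these
bidders gradually, as the curve climbs back towards its record. We choose the
admission rule so that it uses at most one copy per step in expectation.

The model is due to Mahdian and Saberi \cite{MS}, who gave a constant-competitive
auction for unit demand by combining random sampling with an online allocation
algorithm. Chakraborty and Devanur \cite{CD} doubled the ratio of that algorithm
and treated multiple demand under the condition above. Devanur and Hartline
\cite{DH} showed that online supply costs nothing in a Bayesian model, and gave a
prior-free random sampling auction for it. With known supply, Chen, Gravin and Lu
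\cite{CGL} proved that the optimal unit-demand ratio is the reciprocal of a
constant of roughly $2.42$, matching a bound of Goldberg et al.\ \cite{GHKS}.
We know of no earlier upper bound for online supply that improves on this one.
Other work on online supply concerns welfare with immediate payments \cite{BBR},
Pareto optimality with budgets \cite{GMP}, and welfare with different items
\cite{DSS}.

We use several known ideas. The revenue analyses for unit demand rest on profit
extraction \cite{FGHK}, and the random grid in Theorem~\ref{thm:universal} is the
consensus estimate of \cite{GH}. The equal-revenue distribution is used as in
\cite{GHKS}. Offers above all other bids appear in the optimal three-bidder
auction of \cite{HM}. The auction in Theorem~\ref{thm:multi}(b) combines random
sampling with VCG payments, as \cite{CD} does, and picks its prices by the
exponential mechanism \cite{MT}.

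\section{An Auction for Unit Demand}\label{sec:auction}
Rank the bidders by bid, breaking ties by index. For a bidder $i$, let
$c_1\ge c_2\ge\cdots$ be the bids of the others, padded with zeros. We always have
$b_{(l)}\le c_{l-1}\le b_{(l-1)}$. If $i$ is among the top $k$ bidders, where
$k\geq 2$, then
\begin{equation}\label{eq:top}
b_i\ge c_k,\qquad b_{(k)}=\min\{b_i,c_{k-1}\},\qquad
c_{l-1}=b_{(l)}\ \text{ for all } l>k.
\end{equation}
For $k\ge3$ define
\[ Z^i_k=\max_{3\le l\le k} l\,c_{l-1}. \]
This is the best revenue from between $3$ and $k$ winners if $i$ were the highest
bidder. It does not depend on $b_i$, it is nondecreasing in $k$, and
$Z^i_k\ge k\,b_{(k)}$. If $i$ ranks above $j$, then $Z^i_k\le Z^j_k$.

Let $U=\sqrt e$ and let $u$ be uniform on $[0,U]$. The top bidder
{\em qualifies} at step $1$, and nobody qualifies at step $2$. For $k\ge3$, bidder
$i$ qualifies at step $k$ if she is among the top $k$, if $b_{(k)}>0$, and if
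\[ u\ \ge\ \theta^i_k:=\frac{Z^i_k}{k\,b_{(k)}} . \]
Let $x^i_k$ be the probability that $i$ qualifies at one of the steps
$1,\dots,k$, and let $x^i_0=0$. A single value of $u$ may make many bidders
qualify at the same step, but on average this does not happen.

\begin{lemma}\label{lem:rate}
For every $k\ge1$, we have $\sum_i(x^i_k-x^i_{k-1})\le1$.
\end{lemma}
\begin{proof}
This is clear for $k\le2$ and when $b_{(k)}=0$. At step $3$ only two bidders can
qualify for the first time. Since $\theta^i_3\geq1$, each does so with probability
at most $1-1/U\le1/2$.

Let $k\ge4$, let $j$ be the bidder of rank $k$, and put
$\theta=\min\{\theta^j_k,U\}$. Bidder $j$ qualifies with probability
$(U-\theta)/U$. A bidder $i$ of higher rank qualifies for the first time only if
\[ \theta^i_k\ \le\ u\ <\ \theta^i_{k-1}\ \le\ \frac{k}{k-1}\,\theta^i_k . \]
The last inequality uses $Z^i_{k-1}\le Z^i_k$ and $b_{(k-1)}\ge b_{(k)}$. Since
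$\theta^i_k\le\theta^j_k$, the part of this interval inside $[0,U]$ has length at
most $\theta/(k-1)$. There are $k-1$ such bidders, so the total probability is at
most $(U-\theta)/U+\theta/U=1$.
\end{proof}

The matrix with entries $x^i_k-x^i_{k-1}$ is nonnegative, has finitely many
nonzero columns, and has all row and column sums at most $1$. By the
Birkhoff--von Neumann theorem it is a convex combination of matchings between
bidders and copies.

\subsection*{Pseudocode for the Auction}
\begin{enumerate}
\item From the bids, compute all the numbers $x^i_k$.
\item Draw a matching that pairs bidder $i$ with copy $k$ with probability
$x^i_k-x^i_{k-1}$.
\item When a copy arrives, give it to its matched bidder. Discard it if it is
unmatched.
\item When the supply stops at $M$, charge each winner $i$ the amount $P_i/x^i_M$,
where
\begin{equation}\label{eq:myerson}
P_i=b_i\,x^i_M(b_i)-\int_0^{b_i}x^i_M(w)\,dw
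\end{equation}
and $x^i_M(w)$ is the value of $x^i_M$ when $i$ bids $w$.
\end{enumerate}

Bidder $i$ wins with probability $x^i_M$, pays $P_i$ in expectation, and never
pays more than $b_i$. Myerson's lemma \cite{My} says that an auction is truthful
in expectation if and only if each winning probability is nondecreasing in the
bidder's own bid and the expected payments are given by (\ref{eq:myerson}).
Raising $b_i$ keeps $i$ among the top $k$, leaves $Z^i_k$ unchanged, and does not
lower $b_{(k)}$. So the auction is truthful in expectation.

\section{Competitive Analysis}
In this section we prove Theorem~\ref{thm:main}. We may assume $\OPT>0$.
Let $\tau_i(u)$ be the infimum of the bids with which $i$ qualifies by step $M$.
Then (\ref{eq:myerson}) reads
\[ P_i=\frac1U\int_0^U\tau_i(u)\,\one[i\text{ qualifies by step }M]\,du. \]
When $u<1$, no bid qualifies at a step $k\geq3$, so the top bidder has
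$\tau_i(u)=b_{(2)}$. These values of $u$ contribute $b_{(2)}/U$ to the revenue.

\medskip\noindent\textbf{Case 1: $\OPT=2b_{(2)}$.}
The revenue is at least $b_{(2)}/U=\OPT/(2\sqrt e)$.

\medskip\noindent\textbf{Case 2: $\OPT=k^*b_{(k^*)}$ with $3\le k^*\le M$.}
For $3\le l\le M$ we have
$l\,c_{l-1}\le(l-1)b_{(l-1)}+b_{(l-1)}\le\OPT+b_{(2)}$. Hence, for every bidder $i$,
\begin{equation}\label{eq:Z}
\OPT\ \le\ Z^i_M\ \le\ \OPT+b_{(2)} .
\end{equation}
For $0<z\le\OPT$, let $K(z)$ be the largest $k\in\{3,\dots,M\}$ with
$k\,b_{(k)}\ge z$. The next lemma says that the top $K(z)$ bidders share the sum
$z$ among them, each at her own value of $u$.

\begin{lemma}\label{lem:share}
Let $K=K(z)$, let $i$ be among the top $K$ bidders, and let $u=Z^i_M/z$. Then $i$
qualifies by step $M$, and $\tau_i(u)\ge z/K$.
\end{lemma}
\begin{proof}
She qualifies at step $K$, because $uKb_{(K)}\ge uz=Z^i_M\ge Z^i_K$.

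Suppose that she would qualify at a step $k\le M$ by bidding $w$. If $k<K$, then
$w\ge c_k\ge c_{K-1}\ge b_{(K)}\ge z/K$.

Now let $k\ge K$. For $K<l\le M$, (\ref{eq:top}) and (\ref{eq:Z}) give
\begin{equation}\label{eq:later}
l\,c_{l-1}=l\,b_{(l)}<z\le Z^i_M .
\end{equation}
So the maximum defining $Z^i_M$ is attained at an index at most $K$, and
$Z^i_k=Z^i_M=uz$. Qualifying at step $k$ therefore requires
$k\min\{w,c_{k-1}\}\ge z$. By (\ref{eq:later}) this forces $k=K$, and then
$w\ge z/K$.
\end{proof}

Let $z$ range over $I=[(\OPT+b_{(2)})/U,\ \OPT]$. This interval is nonempty since
$b_{(2)}\le\OPT/2$ and $U\geq3/2$. By (\ref{eq:Z}), $u=Z^i_M/z$ stays in $[1,U]$.
Changing variables and applying Lemma~\ref{lem:share}, the contribution of
$u\ge1$ to $P_i$ is at least
\[ \frac1U\int_I\one[i\text{ is in the top }K(z)]\,\frac z{K(z)}\,
\frac{Z^i_M}{z^2}\,dz . \]
Replace $Z^i_M$ by $\OPT$, sum over $i$, and add the contribution of $u<1$.
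The expected revenue is at least
\[ \frac{b_{(2)}}U+\frac{\OPT}U\int_I\frac{dz}z
=\frac{b_{(2)}}U+\frac{\OPT}U\left(\ln U-\ln\Bigl(1+\frac{b_{(2)}}{\OPT}\Bigr)\right)
\ge\frac{\ln U}{U}\,\OPT . \]
For $U=\sqrt e$ this is $\OPT/(2\sqrt e)$, which proves Theorem~\ref{thm:main}.
\qed

\medskip
The proofs of Lemma~\ref{lem:rate} and Case 2 also work for $U=2$. That choice
gives the ratio $(\ln2)/2>1/3$ whenever an optimal sale has at least three
winners. So instances with two winners are essential to the bound in the next
section.

\section{An Upper Bound of One Third}
In this section we prove Theorem~\ref{thm:third}. Take an auction that is truthful
in expectation and has ratio $\alpha\le1$. By permuting the bidders at random we
may assume that it is symmetric. Write $x_M(w;B)$ for the probability that a
bidder wins when she bids $w$, the other bids form the multiset $B$, and $M$
copies arrive. It is nondecreasing in $w$ by truthfulness, and in $M$ because
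allocations are irrevocable.

The {\em equal-revenue distribution} on $[a,A]$ has $\Pr[h\ge p]=a/p$ for
$a\le p\le A$. It has an atom of mass $a/A$ at $A$.

\begin{lemma}\label{lem:er}
Fix $M$ and $B$, and write $x(w)=x_M(w;B)$. If the bid $h$ has the equal-revenue
distribution on $[a,A]$, then for every $q\in[0,a]$ the bidder's expected payment
is at most $a\,(x(A)-x(q))+q$.
\end{lemma}
\begin{proof}
We have
\[ E[h\,x(h)]=a\,x(A)+\int_a^A\frac{a\,x(p)}p\,dp,\qquad
E\Bigl[\int_0^hx(p)\,dp\Bigr]=\int_0^ax(p)\,dp+\int_a^A\frac{a\,x(p)}p\,dp . \]
By (\ref{eq:myerson}) the expected payment is
$a\,x(A)-\int_0^ax(p)\,dp\le a\,x(A)-(a-q)\,x(q)$.
\end{proof}

Let $\delta\le1/4$ be the reciprocal of an integer, and let $L=\delta^{-2}$. For
$j=1,\dots,L$, {\em level} $j$ consists of $N_j=\delta^{-4j}$ bids equal to
$\delta^j$. Its total value is $\rho_j=\delta^{-3j}$. Let $B$ be the union of all
the levels, and let $B_j$ be $B$ with one bid of level $j$ removed.

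Fix $j$ and let $M=N_j$. The levels before $j$ have total value at most
$\delta\rho_j$. The levels after $j$ can receive value at most
$N_j\delta^{j+1}=\delta\rho_j$. So the levels other than $j$ together pay at most
$2\delta\rho_j$.

Let $h$ and $h'$ be independent equal-revenue bids on $[a,A]$, where
$a=\rho_j/\delta$ and $A=\rho_j/\delta^2$. Put
\[ y=E\bigl[x_{N_j}(\delta^j;\,B_j\cup\{h\})\bigr],\qquad
\mu_j=x_{N_j}(\rho_j/\delta^2;B)-x_{N_j}(\delta\rho_j;B). \]

\medskip\noindent\textbf{Two high bidders.}
On the instance $B_j\cup\{h,h'\}$ we have
$E[\OPT]\ge2E[\min\{h,h'\}]=2a(2-\delta)$. By Lemma~\ref{lem:er} with
$q=\delta^j$, each high bidder pays at most $a(1-y)+\delta^j$ in expectation. All
the levels together pay at most $(1+2\delta)\rho_j$. Since
$\delta^j\le\delta\rho_j$ and $\rho_j=\delta a$,
\[ 2a\alpha(2-\delta)\le2a(1-y)+(1+4\delta)\rho_j\le2a(1-y)+2\delta a . \]
Therefore
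\begin{equation}\label{eq:y}
y\le1-2\alpha+2\delta .
\end{equation}

\noindent\textbf{One high bidder.}
On the instance $B\cup\{h\}$ we have $\OPT\ge\rho_j$. Each bidder of level $j$
faces the bids $B_j\cup\{h\}$, so this level pays at most $\rho_jy$ in
expectation. By Lemma~\ref{lem:er} with $q=\delta\rho_j$, the high bidder pays at
most $a\mu_j+\delta\rho_j$. Hence
$\alpha\rho_j\le\rho_jy+a\mu_j+3\delta\rho_j$, and (\ref{eq:y}) gives
\begin{equation}\label{eq:mu}
\mu_j\ \ge\ \delta\,(\alpha-y-3\delta)\ \ge\ \delta\,(3\alpha-1-5\delta).
\end{equation}

\noindent\textbf{Combining the levels.}
The multiset $B$ is the same for every $j$, and
$\rho_j/\delta^2=\delta\rho_{j+1}$. Monotonicity in the supply gives
\[ x_{N_j}(\rho_j/\delta^2;B)\le x_{N_{j+1}}(\delta\rho_{j+1};B). \]
So the sum of the $\mu_j$ telescopes and is at most $1$. By (\ref{eq:mu}),
$L\delta(3\alpha-1-5\delta)\le1$, that is, $\alpha\le1/3+2\delta$. Letting
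$\delta\to0$ proves the theorem. \qed

\section{Designing a Universally Truthful Mechanism}
The matching in Section~\ref{sec:auction} preserves incentives only in
expectation. For universal truthfulness we replace $u$ by the bidder's position
in a random order. We also round $Z^i_k$, so that the bidders who qualify at a
given step all agree on its value.

\begin{center}
\framebox{\parbox{0.93\textwidth}{
{\bf The Mechanism:} With probability $2/5$, sell the first copy by a
second-price auction and discard the rest. Otherwise proceed as follows.

\smallskip
Draw a uniformly random order $\pi$ of the bidders and a uniform $\xi\in[0,1]$.
Let $G=\{4^{s+\xi}:s\in\mathbb Z\}$, and let $\lfloor z\rfloor_G$ be the largest
element of $G$ that is at most $z$. If $i$ is among the top $k$ bidders, let
$r^i_k\in\{1,\dots,k\}$ be her position among them in the order $\pi$. She
{\em qualifies} at step $k$ if $b_{(k)}>0$ and
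\[ r^i_k\ge3\qquad\text{and}\qquad r^i_k\,b_{(k)}\ge\lfloor Z^i_k\rfloor_G . \]
She receives copy $k$ if $k$ is the first step at which she qualifies. A winner
pays the infimum of the bids with which she would have qualified by step $M$.
}}
\end{center}

If $i$ is among the top $k$, raising her bid changes neither $r^i_k$ nor $Z^i_k$,
and does not lower $b_{(k)}$. So the mechanism is truthful for every $\pi$, $\xi$
and $M$. It is also feasible.

\begin{lemma}
At most one bidder qualifies for the first time at any step $k$.
\end{lemma}
\begin{proof}
If $i$ qualifies at step $k$, then
$\lfloor Z^i_k\rfloor_G\le k\,b_{(k)}\le Z^i_k$. Hence $\lfloor Z^i_k\rfloor_G$
equals $g:=\lfloor k\,b_{(k)}\rfloor_G$, and
$r^i_k\ge\nu:=\max\{3,\lceil g/b_{(k)}\rceil\}$.

Suppose that such an $i$ is among the top $k-1$. If $r^i_{k-1}\ge\nu$, then she
also qualified at step $k-1$, since $b_{(k-1)}\ge b_{(k)}$ and
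$Z^i_{k-1}\le Z^i_k$. So she can be new only if $r^i_{k-1}=\nu-1$ and
$r^i_k=\nu$. At most one bidder has this property. If one does, then the bidder of
rank $k$ precedes her in $\pi$, has position less than $\nu$, and does not
qualify.
\end{proof}

For the revenue, reveal the bidders in the order $\pi$. For a suitable grid point
$g$, once the revealed bidders can afford to share the sum $g$, the $t$-th bidder
pays at least $g/t$ in expectation. Summing over $t$ and averaging over the grid
gives Theorem~\ref{thm:universal}. The full proof is in
Appendix~\ref{app:universal}.

\section{Multiple Demand}
\subsection{No Constant Ratio}
A bidder of {\em type} $\ell\in\{1,\dots,L\}$ makes $2^\ell$ bids, each equal to
$2^{-\ell}$. Every type has total value $1$, so with known supply a flat fee of
$1$ would extract the full value of whichever type is present. Online, a large
bundle must be delivered one copy at a time, and along the way it is a bargain for
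every smaller type. As a result, an auction can charge substantially only a few of
the types.

\begin{lemma}\label{lem:four}
Fix a deterministic truthful auction, a bidder, the bids of the others, and $M$.
Let $P_\ell$ be her payment when she reports type $\ell$. Then
$\sum_{\ell=1}^LP_\ell\le4$.
\end{lemma}
\begin{proof}
We first show that her utility is nondecreasing in the supply, as was observed
for single-parameter bidders in \cite{GMP}. Let $v$ be her valuation. Let $n_t(s)$
be the number of copies she holds after $t$ arrivals when she reports $sv$, and
let $V_t(s)$ be her utility if $sv$ is her true valuation and the supply stops at
$t$. By truthfulness, $V_t$ is convex with subgradient $v(n_t(s))$ at $s$. Also
$V_t(0)=0$. So $V_t(1)=\int_0^1v(n_t(s))\,ds$, which is nondecreasing in $t$.

Let $y_\ell$ be the number of copies that type $\ell$ holds at time $M$, capped at
$2^\ell$. Let $Y=\max_\ell y_\ell$, attained by type $\ell^*$. If $Y=0$ then all
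payments are zero, so assume $Y>0$.

If $2^\ell\ge Y$, then $P_\ell\le y_\ell2^{-\ell}\le Y2^{-\ell}$. These payments
sum to at most $2$.

If $2^\ell<Y$, then type $\ell^*$ holds exactly $2^\ell$ copies at some time
$t\le M$. Were the supply to stop at $t$, she would pay at most
$2^\ell2^{-\ell^*}\le2^\ell/Y$. Type $\ell$ can report $\ell^*$, so her utility is
at least $1-2^\ell/Y$ at time $t$, and hence also at time $M$. Thus
$P_\ell\le2^\ell/Y$. These payments also sum to at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}(a)]
Let $\alpha$ be the competitive ratio. The instance with $m$ bidders of type $1$
shows that $\alpha\le1$, so we may assume $L\ge e^m$. Put
$\mu=e\,m\,L^{-1/m}\le m$.

Draw the number of bidders from the Poisson distribution with mean $\mu L$, and
give them independent uniform types. Condition on the coins, the number of
bidders, and the types of all but one bidder. By Lemma~\ref{lem:four}, that bidder
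pays at most $4/L$ in expectation. So the expected revenue is at most $4\mu$.

The numbers of bidders of the different types are independent Poisson variables
with mean $\mu$. Each equals $m$ with probability
\[ e^{-\mu}\mu^m/m!\ \ge\ e^{-m}(\mu/m)^m=1/L . \]
So with probability at least $1-1/e$, some type has at least $m$ bidders. In that
event $\OPT\ge m$, because $M=m2^L$. No bidder yields more than $1$ at any price,
so the bidder dominance is then at most $1/m$. On all other instances the revenue
is nonnegative. Hence $\alpha m(1-1/e)\le4\mu$, which gives
$\alpha\le18\,L^{-1/m}$.
\end{proof}

\subsection{A Mechanism of the Same Order}
For a set $A$ of bidders, let $D_A(p)=\sum_{i\in A}D_i(p)$. For $j\ge0$,
{\em phase} $j$ consists of the copies $2^j,\dots,2^{j+1}-1$.

\begin{center}
\framebox{\parbox{0.93\textwidth}{
{\bf The Mechanism:} Let $\beta=\log_2(\log_2N+4)$. Put each bidder into $S$ or
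$T$ by an independent fair coin. Bidders in $S$ receive nothing, and if they have
no positive bid then nothing is sold.

\smallskip
For each phase $j$, draw a price $p_j\in\{2^s:s\in\mathbb Z\}$ with probability
proportional to
\[ \bigl(p\cdot\min\{2^{j+2},D_S(p)\}\bigr)^\beta , \]
using the same uniformly random quantile for all phases. By a fair coin, declare
either the even or the odd phases {\em active}. Discard the copies of inactive
phases, and assign the {\em cost} $p_j$ to each copy of an active phase $j$.

\smallskip
At any time, let $\gamma_1\le\gamma_2\le\cdots$ be the costs assigned so far. The
winning bids are the $k$ highest bids in $T$, where $k$ is the largest index such
that the $k$-th highest bid in $T$ is at least $\gamma_k$. Ties are broken in a
fixed order. At the end, charge the VCG payments for the objective of total value
minus $\gamma_1+\dots+\gamma_k$.
}}
\end{center}

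The prices $p_j$ are nonincreasing, so $k$ grows by at most one per arrival. The
bidder dominance ensures that moving one bidder from $S$ to $T$ does not reduce
the probability of a good price by much. Appendix~\ref{app:multi} proves these
claims and Theorem~\ref{thm:multi}(b).

\section{Conclusion and Open Problems}
For unit demand and truthfulness in expectation, the optimal ratio lies between
$1/(2\sqrt e)$ and $1/3$. We have not closed this gap. The upper bound uses only
the limit on the supply and the irrevocability of allocations, and our auction
never serves a bidder outside the current top $M$. Either restriction may leave
room for improvement. For universal truthfulness the range is $[1/6,1/3]$.

For multiple demand, Lemma~\ref{lem:four} relies on the auction being truthful for
each outcome of its coins. We do not know whether truthfulness in expectation
allows a constant ratio. The exact exponent of $\log N$ in
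Theorem~\ref{thm:multi} is also undetermined. Our results do not cover bidders
with budgets.

\part*{Appendix}
\appendix

\section{Proof of Theorem \ref{thm:universal}}\label{app:universal}
The second-price branch earns $b_{(2)}$. If $\OPT=2b_{(2)}$, the revenue is
therefore at least $\OPT/5$. So assume $\OPT=k^*b>0$, where $3\le k^*\le M$ and
$b=b_{(k^*)}$, and consider the other branch.

Put $a=(\OPT+b_{(2)})/4$, and suppose that $G$ has a point $g\in(a,\OPT]$. By
(\ref{eq:Z}), $Z^i_k<4g$ for all $i$ and all $k\le M$. Thus
$\lfloor Z^i_k\rfloor_G\le g$, with equality when $Z^i_k\ge g$.

Let $A_t$ be the set of the first $t$ bidders in $\pi$, and let $A'_t$ consist of
those members of $A_t$ who are among the top $M$. Let $K_t$ be the largest $K\ge3$
such that at least $K$ members of $A'_t$ bid at least $g/K$. Let $W_t$ be the set
of the $K_t$ highest members of $A'_t$. If there is no such $K$, let $W_t$ be
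empty.

\begin{lemma}\label{lem:order}
If the $t$-th bidder $i$ in $\pi$ belongs to $W_t$, then she wins and pays at
least $g/K_t$.
\end{lemma}
\begin{proof}
Write $K=K_t$. Let $k\le M$ be the overall rank of the lowest member of $W_t$.
Then $r^i_k=K$ and $Kb_{(k)}\ge g$, so $i$ qualifies at step $k$.

Now suppose that a bid $w$ would qualify her at some step $k\le M$, with position
$r$. The other members of $W_t$ show that $Kc_{K-1}\ge g$. So if $Z^i_k<g$, then
$k<K$, and $w\ge c_k\ge c_{K-1}\ge g/K$.

If $Z^i_k\ge g$, then $r\min\{w,c_{k-1}\}\ge g$. Of the $k-1$ highest other
bidders, $r-1$ precede $i$ in $\pi$. They lie in $A'_t$ and bid at least $g/r$. If
$r>K$, then the true bid of $i$ is also at least $g/r$, which contradicts the
maximality of $K$. So $r\le K$, and $w\ge g/r\ge g/K$.
\end{proof}

Given the set $A_t$, the $t$-th bidder is a uniform member of it. By
Lemma~\ref{lem:order}, her expected payment is at least
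$(g/t)\Pr[W_t\ne\emptyset]$.

Let $J_t$ be the number of members of $A_t$ among the top $k^*$, and let
$\nu=\max\{3,\lceil g/b\rceil\}$. If $J_t\ge\nu$, then $W_t\ne\emptyset$. Given
$A_t$, the $t$-th bidder is among the top $k^*$ with probability $J_t/t$, so
\[ \sum_t\frac{\Pr[J_t\ge\nu]}t
=E\Bigl[\sum_{t:\,J_t\geq\nu}
\frac{\one[\text{the $t$-th bidder is in the top }k^*]}{J_t}\Bigr]
=\sum_{j=\nu}^{k^*}\frac1j . \]
Given $g$, the expected revenue is thus at least
$g\sum_{j=3}^{k^*}\one[g\le jb]/j$.

The interval $(a,\OPT]$ contains at most one point of $G$, and this point has
density $1/(g\ln4)$. So the expected revenue $R$ of this branch satisfies
\[ R\ln4\ \ge\ \sum_{j=3}^{k^*}\Bigl(b-\frac aj\Bigr)^+ . \]
Since $a\ge(k^*+1)b/4\ge b$, the omitted term $j=1$ is zero, and the omitted term
$j=2$ is at most $b_{(2)}/2$. The terms are nondecreasing in $j$, so
\[ R\ln4+\frac{b_{(2)}}2\ \ge\ \int_0^{k^*}\Bigl(b-\frac as\Bigr)^+ds
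=\OPT-a-a\ln\frac{\OPT}a . \]
The right side is convex in $a$, with derivative $-\ln(\OPT/a)$. Bounding it by
its tangent at $\OPT/4$ gives
\[ R\ \ge\ \frac{3-\ln4}{4\ln4}\,\OPT-\Bigl(\frac14+\frac1{2\ln4}\Bigr)b_{(2)}
\ \ge\ 0.29\,\OPT-0.62\,b_{(2)} . \]
The whole mechanism earns $\frac35R+\frac25b_{(2)}\ge0.174\,\OPT\ge\OPT/6$. \qed

\section{Proof of Theorem \ref{thm:multi}(b)}\label{app:multi}
\noindent\textbf{Feasibility and truthfulness.}
The weights that define $p_j$ vanish for large $p$ and decay geometrically for
small $p$, so they define a distribution. The ratio of the weight of $p$ in phase
$j+1$ to its weight in phase $j$ is nondecreasing in $D_S(p)$, and hence
nonincreasing in $p$. So $p_{j+1}$ is stochastically at most $p_j$, and the common
quantile gives $p_{j+1}\le p_j$.

Each new cost is therefore the smallest so far, and the new sorted costs satisfy
$\gamma'_l\le\gamma_l$ and $\gamma'_{l+1}=\gamma_l$. The first relation shows that
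$k$ does not decrease. The second shows that $k$ grows by at most one: if the
$(k+2)$-th bid were at least $\gamma'_{k+2}=\gamma_{k+1}$, then the $(k+1)$-th bid
would already have been winning. So the arriving copy can serve the new winning
bid, if there is one.

At all times the allocation maximizes total value minus cost, and the costs do not
depend on the bids in $T$. With VCG payments the mechanism is therefore truthful
for every outcome of the coins and every $M$, and no bidder pays more than her
value. Taking away a bidder's copies saves at least $\gamma_1$ per copy, so each
winning bid pays at least $\gamma_1$.

\medskip\noindent\textbf{Reduction to one phase.}
Assume $\OPT>0$. As $\eta<1$, we have $M\ge2$. Let copy $M$ lie in phase $j+1$,
and put $m=2^{j+2}$, so that $M<m\le2N$. Write $p=p_j$ and
$\rho_A(q)=q\min\{m,D_A(q)\}$. We omit the subscript when $A$ is the set of all
bidders.

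With probability $1/2$, independently of everything else, phase $j$ is active and
phase $j+1$ is not. Then the $m/4$ cheapest copies all have cost $p$. At least
$\min\{m/4,D_T(p)\}$ bids win, and each pays at least $p$. So the expected revenue
is at least $E[\rho_T(p)]/8$. Here and below, quantities that involve $p$ count as
zero when $S$ has no positive bid.

\medskip\noindent\textbf{The price is good for the sample.}
Let $Z$ be the maximum of $\rho_S$ over the powers of two. Rounding the optimal
price down gives a power of two $q^*$ with $\rho(q^*)\ge\OPT/2$. Since
$\rho\le\rho_S+\rho_T$, symmetry shows that $Z\ge\OPT/4$ with probability at least
$1/2$.

Fix such an $S$. Every price of positive weight is at most $Z$. There are
$\log_2m+1$ powers of two in $(Z/(2m),Z]$, and the smaller ones have total weight
at most $2(Z/2)^\beta$. So the prices $q$ with $\rho_S(q)\le Z/2$ have total
weight at most
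\[ (\log_2m+3)(Z/2)^\beta\le Z^\beta . \]
The best price has weight $Z^\beta$, so $\rho_S(p)>Z/2$ with probability at least
$1/2$. Hence the event $\mathcal E=\{\rho_S(p)\ge\OPT/8\}$ has probability at
least $1/4$, and
\begin{equation}\label{eq:good}
E[\one_{\mathcal E}\,\rho(p)]\ge\OPT/32 .
\end{equation}

\noindent\textbf{The price is good for the other bidders.}
Let $r_i(q)=\rho(q)D_i(q)/D(q)$, taken to be zero if $D(q)=0$. These shares do not
depend on the partition. They sum to $\rho(q)$, and
$\sum_{i\in T}r_i(q)\le\rho_T(q)$.

Suppose that $i\in S$ and $\rho_S(q)\ge\OPT/8$. By the dominance assumption,
\[ \rho_{S\setminus\{i\}}(q)\ge\rho_S(q)-\eta\,\OPT\ge(1-8\eta)\rho_S(q). \]
Removing $i$ does not increase the total weight. So $q$ is drawn from
$S\setminus\{i\}$ with at least $\kappa=(1-8\eta)^\beta$ times the probability
with which it is drawn from $S$. The samples $S$ and $S\setminus\{i\}$ are equally
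likely, so
\[ E[\one_{i\in T}\,r_i(p)]\ \ge\ \kappa\,E[\one_{i\in S}\one_{\mathcal E}\,r_i(p)] . \]
Summing over $i$ gives
\[ E[\one_{\mathcal E}\,\rho(p)]\le\Bigl(1+\frac1\kappa\Bigr)
E\Bigl[\sum_{i\in T}r_i(p)\Bigr]\le\frac2\kappa\,E[\rho_T(p)] . \]
By (\ref{eq:good}), $E[\rho_T(p)]\ge\kappa\,\OPT/64$, so the expected revenue is
at least $\kappa\,\OPT/512$. Finally, $1-s\ge4^{-s}$ for $0\le s\le1/2$, so
$\kappa\ge2^{-16\eta\beta}=(\log_2N+4)^{-16\eta}$. \qed

\begin{thebibliography}{99}

\bibitem{BBR} Moshe Babaioff, Liad Blumrosen, Aaron Roth:
{\it Auctions with online supply.} Games and Economic Behavior (90) 2015:
p.227--246.

\bibitem{CD} Sourav Chakraborty, Nikhil R. Devanur:
{\it An online multi-unit auction with improved competitive ratio.} WINE 2009.
arXiv:0901.1427.

\bibitem{CGL} Ning Chen, Nick Gravin, Pinyan Lu:
{\it Optimal competitive auctions.} STOC 2014. arXiv:1401.0880.

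\bibitem{DH} Nikhil R. Devanur, Jason D. Hartline:
{\it Limited and online supply and the Bayesian foundations of prior-free
mechanism design.} ACM Conference on Electronic Commerce 2009.

\bibitem{DSS} Nikhil R. Devanur, Balasubramanian Sivan, Vasilis Syrgkanis:
{\it Truthful multi-parameter auctions with online supply: an impossible
combination.} arXiv:1511.03699.

\bibitem{FGHK} Amos Fiat, Andrew V. Goldberg, Jason D. Hartline, Anna R. Karlin:
{\it Competitive generalized auctions.} STOC 2002.

\bibitem{GMP} Gagan Goel, Vahab Mirrokni, Renato Paes Leme:
{\it Clinching auctions with online supply.} SODA 2013. arXiv:1210.1456.

\bibitem{GH} Andrew V. Goldberg, Jason D. Hartline:
{\it Competitiveness via consensus.} SODA 2003: p.215--222.

\bibitem{GHKS} Andrew V. Goldberg, Jason D. Hartline, Anna R. Karlin,
Michael E. Saks:
{\it A lower bound on the competitive ratio of truthful auctions.} STACS 2004.

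\bibitem{GHKSW} Andrew V. Goldberg, Jason D. Hartline, Anna R. Karlin,
Michael E. Saks, Andrew Wright:
{\it Competitive auctions.} Games and Economic Behavior (55) 2006: p.242--269.

\bibitem{HM} Jason D. Hartline, Robert McGrew:
{\it From optimal limited to unlimited supply auctions.} ACM Conference on
Electronic Commerce 2005.

\bibitem{MS} Mohammad Mahdian, Amin Saberi:
{\it Multi-unit auctions with unknown supply.} ACM Conference on Electronic
Commerce 2006: p.243--249.

\bibitem{MT} Frank McSherry, Kunal Talwar:
{\it Mechanism design via differential privacy.} FOCS 2007.

\bibitem{My} Roger B. Myerson:
{\it Optimal auction design.} Mathematics of Operations Research (6) 1981:
p.58--73.

\end{thebibliography}
\end{document}
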